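\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PR}{\mathit{Pr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Vanishing diffusivity and partial collapse\\ in stochastic velocity fields on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The separation of two fluid particles is studied in the compressible Kraichnan ensemble on a $d$-dimensional cylinder. An invariant probability measure was known to exist for $d=2$ at fixed positive diffusivity. We find the exact range of compressibility in which it exists in any dimension, and we determine all its limits as the diffusivity and the viscous length vanish. At bounded Prandtl number the limit is non-degenerate, as conjectured by Celani, Rubenthaler, and Vincenzi. The relaxation then follows a power law, with matching upper and lower bounds that are uniform in the diffusivity. At unbounded Prandtl number the limit is a mixture of the same measure and a Dirac mass. The Dirac mass can be present if and only if the degree of compressibility is at least $d/4$. For $d=3,4$ this includes weakly compressible flows whose limiting trajectories never meet.
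\end{abstract}

\section{Introduction}

Turbulent transport is regularized at small scales by the viscosity of the fluid and by molecular diffusion. A basic question is whether the statistics of transport keep any memory of these two mechanisms once both are made negligible. The question can be posed precisely in the Kraichnan ensemble of Gaussian, white-in-time velocities \cite{K68,FGV01}. Its parameters are the dimension $d$, the H\"older exponent $\xi/2$, and the degree of compressibility $\wp$. The regularizations are a diffusivity $\kappa$ and a viscous length $\eta$, and their relative strength is the Prandtl number $\PR=\eta^\xi/\kappa$.

In $\R^d$, isotropy reduces the distance between two particles to a diffusion on a half-line. Gaw\c{e}dzki and Vergassola \cite{GV00} found that trajectories split for $\wp<d/\xi^2$ and coalesce otherwise, and Le Jan and Raimond \cite{LJR02} constructed the corresponding flows. E and Vanden-Eijnden \cite{EVE00} showed that the order of the limits $\kappa\to0$ and $\eta\to0$ matters in the intermediate range $(d-2+\xi)/(2\xi)<\wp<d/\xi^2$, and does not matter in the weakly compressible range below it. In the intermediate range, Gaw\c{e}dzki and Horvai \cite{GH04} identified a tuning of $\PR$ that produces sticky trajectories (see also \cite{W14}). More recent work gives estimates uniform in $\kappa$ for incompressible flows on a torus \cite{R24}, where the Lebesgue measure is invariant, and for isotropic compressible flows in $\R^d$ \cite{DGP25}.

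On a cylinder, particles may split at small scales and be confined at large ones. Celani, Rubenthaler, and Vincenzi \cite{CRV10} proved that for $d=2$ and fixed $\kappa>0$ the separation has a unique invariant probability measure, which is ergodic and absolutely continuous. They conjectured that these conclusions survive as $\kappa\to0$. They also predicted that, if $\kappa$ vanishes before $\eta$, the measure stays broad for weak compressibility and collapses for intermediate compressibility. We know of no later proof of these statements. The difficulty is that the distance is no longer a Markov process and that the invariant measure is in general not explicit.

Here we prove these conjectures for $d=2$, as part of a description that covers every dimension and every way of removing the two regularizations. An invariant probability measure $\mu_{\kappa,\eta}$ exists exactly when $\wp>(d-2)/[\xi(\xi+2)]$ (proposition~\ref{p:exist}). Our main result, theorem~\ref{t:main}, states that
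\[
\mu_{\kappa,\eta}\longrightarrow\frac{\mu_0+c_*\theta\,\delta_0}{1+c_*\theta},
\]
where $\mu_0$ has a positive density, $c_*>0$, and $\theta\in[0,\infty]$ is the limit of an explicit function of $\eta$ and $\PR$. The atom can appear if and only if $\wp\ge d/4$. This threshold is the boundary of weak compressibility only for $d=2$: for $d=3,4$ the stationary state can collapse in a weakly compressible flow. Finally, we construct the zero-diffusivity process and obtain its exact rate of convergence to $\mu_0$, which is $t^{-\xi/(1-\xi)}$ for $d=2$ (theorem~\ref{t:rate}).

Section~\ref{s:model} defines the model, and section~\ref{s:inv} treats positive diffusivity. The limits of the invariant measure are found in section~\ref{s:lim}, and the dynamics is studied in section~\ref{s:dyn}. Two computations are deferred to the appendices.

\section{Regularized Kraichnan model on a cylindrical surface}
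\label{s:model}

Fix $d\ge2$, $L>0$, $\xi\in(0,1)$, and $\wp\in[0,1]$. Let $\Omega=\R^{d-1}\times(\R/2\pi L\mathbb Z)$ and $\Omega_*=\Omega\setminus\{0\}$. We write $r=(r',r_d)$, $\hat r=r/|r|$, and $B_s=\{|r|<s\}$. With infinite correlation length and the viscous cutoff proposed in \cite{CRV10}, the covariance of velocity differences is given by the matrix
\begin{equation}\label{S}
S^\eta(r)=\frac1{(2\pi)^dL}\sum_{k_d\in\mathbb Z/L}\int_{\R^{d-1}}(1-\cos k\cdot r)\,\frac{A(k)\,e^{-\eta^2|k|^2}}{|k|^{d+\xi}}\,dk',
\end{equation}
where $A(k)=(1-\wp)I+(\wp d-1)\hat k\otimes\hat k\ge0$. The condition $\xi<1$ makes the term $k_d=0$ finite. The separation $R$ is the diffusion on $\Omega$ with generator
\[
\A=\sum_{i,j}a_{ij}\partial_i\partial_j=a:\nabla^2,\qquad a=S^\eta+2\kappa I .
\]
We take $\kappa,\eta\in[0,1]$ and write $\A_0$ when $\kappa=\eta=0$. Unless stated otherwise, the positive constants $c,C$ and those implied by $O$ and $\asymp$ depend only on $d,L,\xi,\wp$.

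\subsection{Small- and large-scale forms of the covariance}

Let $D^\eta$ be the isotropic matrix obtained by replacing $L^{-1}\sum_{k_d}$ with $\int dk_d$ in \eqref{S}. Three exponents will govern the stationary state, respectively in the inertial range, below the viscous length, and at large separations:
\[
b=\frac{d-\wp\xi^2}{1+\wp\xi}>0,\qquad b_2=\frac{d-4\wp}{1+2\wp},\qquad
\beta=\frac{(d-1)[\wp\xi(\xi+2)-(d-2)]}{d-2+\wp[d+(d-1)\xi]} .
\]
The exponent $b_2$ has the sign of the Lyapunov exponent of a smooth isotropic flow \cite{LJ85}. For $d=2$ we have $\beta=\xi$ if $\wp>0$, and we leave $\beta$ undefined if $\wp=0$. The next lemma is proved in appendix~\ref{a:cov}.

\begin{lemma}\label{l:cov}
\begin{enumerate}
\item $S^\eta$ is locally H\"older continuous on $\Omega$, and smooth and positive definite on $\Omega_*$. Its derivatives are bounded on compact subsets of $\Omega_*$ uniformly in $\eta$, and $0\le S^0-S^\eta\le C\eta^\xi I$.
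\item On $B_{\pi L}$, the matrix $E^\eta=S^\eta-D^\eta$ is smooth and even, vanishes at $0$, and has derivatives bounded uniformly in $\eta$. In particular, $E^\eta=O(|r|^2)$.
\item $D^\eta\asymp|r|^2(|r|+\eta)^{\xi-2}I$, and $D^\eta(r)=\eta^\xi D^1(r/\eta)$ for $\eta>0$. The matrix $D^1$ is smooth, $D^1=D^0+O(1)$, and $D^1=Q+O(|r|^4)$ with $Q$ quadratic in $r$.
\item $|S^\eta|\le C(1+|r'|)^{1+\xi}$. The block $(S^\eta_{ij})_{i,j<d}$ equals $Z(r')+O(1)$, where $Z$ is homogeneous of degree $1+\xi$.
\item There are positive constants $\alpha_0,\alpha_2,\alpha_\infty$ such that
\begin{align*}
\hat r\cdot D^0\hat r&=\alpha_0|r|^\xi,&\tr D^0&=(b+\xi)\,\alpha_0|r|^\xi,\\
\hat r\cdot Q\hat r&=\alpha_2|r|^2,&\tr Q&=(b_2+2)\,\alpha_2|r|^2,\\
\hat r'\cdot Z\hat r'&=\alpha_\infty|r'|^{1+\xi},&\tr Z&=(1+\xi-\beta)\,\alpha_\infty|r'|^{1+\xi},
\end{align*}
except that $Z=0$ when $(d,\wp)=(2,0)$. In particular, $\beta\le\xi$.
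\end{enumerate}
\end{lemma}

For $\kappa>0$ the matrix $a$ is thus non-degenerate, locally H\"older continuous, and of subquadratic growth. The martingale problem is well posed \cite{SV79,CRV10}. The semigroup $T_t$ is strong Feller, and the transition probabilities $P_t(r,\cdot)$ are equivalent to the Lebesgue measure.

\section{Invariant measure at positive diffusivity}
\label{s:inv}

We call a smooth function $\rho\ge0$ on $\Omega_*$ \emph{flux-free} if $\int\rho\,\A f\,dr=0$ for every $f\in C_c^\infty(\Omega)$ that is constant near the origin. The definition makes sense also for $\kappa=0$. It implies $\A^*\rho=0$ on the connected set $\Omega_*$, so $\rho$ is either zero or everywhere positive by Harnack's inequality. For $\kappa>0$, an invariant probability measure has a flux-free density, by elliptic regularity.

By a \emph{radial coordinate} we mean either $y=\log|r'|$, or a smooth function $y$ on a small punctured ball about $0$ that has positive derivative along each ray and equals $\log|r|$ outside a compact subset. We set
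\[
\Gamma=\nabla y\cdot a\nabla y,\qquad q=\A y/\Gamma .
\]
Although $y(R)$ is not Markovian, its stationary law obeys a first-order equation. This is a stationary form of Markovian projection \cite{G86}, and we use it in the spirit of Khasminskii's radial comparison \cite{K60}.

\begin{lemma}\label{l:rad}
Let $\rho\neq0$ be flux-free, and write the image of $\rho\,dr$ under $s=e^y$ as $\nu(s)\,ds/s$. Then there is a positive function $J$ such that
\begin{equation}\label{rad}
\nu(s)=J(s)/\bar\Gamma(s),\qquad sJ'(s)=\bar q(s)J(s),
\end{equation}
where $\bar\Gamma(s)$ and $\bar q(s)$ lie between the extreme values of $\Gamma$ and $q$, respectively, on $\{y=\log s\}$.
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ be the conditional average given $y$ under $\rho\,dr$. Take a smooth $F$ whose derivative has compact support in the range of $y$ and which vanishes to the right of that support. Then $F(y)$, extended by constants, is an admissible test function, and $\A F(y)=\Gamma F''+q\Gamma F'$. Hence $\int(\langle\Gamma\rangle F''+\langle q\Gamma\rangle F')\,\nu\,dy=0$. Since $F'$ is arbitrary, $\partial_y(\langle\Gamma\rangle\nu)=\langle q\Gamma\rangle\nu$. Put $\bar\Gamma=\langle\Gamma\rangle$ and $\bar q=\langle q\Gamma\rangle/\langle\Gamma\rangle$.
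\end{proof}

We first take $s=|r'|$, assume $(d,\wp)\ne(2,0)$, and put $p_*=\beta+1-\xi\le1$. Lemma~\ref{l:cov} gives, for $s$ larger than a constant $s_1$,
\[
\Gamma=\alpha_\infty s^{\xi-1}e^{O(s^{-1-\xi})},\qquad q=-p_*+O(s^{-1-\xi}).
\]
For every nonzero flux-free $\rho$ there is therefore a number $C_\rho>0$ such that
\begin{equation}\label{tail}
\nu(s)=C_\rho\,s^{-\beta}e^{O(s^{-1-\xi})}\qquad(s\ge s_1).
\end{equation}
Likewise, the functions $V_p=(1+|r'|^2)^{p/2}$ satisfy, for each fixed $p$,
\begin{equation}\label{lyap}
\A V_p=\alpha_\infty\,p(p-p_*)\,s^{p-1+\xi}+O(s^{p-2})\qquad(s\ge s_1).
\end{equation}

\begin{proposition}\label{p:exist}
Let $\kappa>0$. The process $R$ has an invariant probability measure if and only if
\begin{equation}\label{thr}
\wp>\frac{d-2}{\xi(\xi+2)} .
\end{equation}
This measure, denoted by $\mu_{\kappa,\eta}$, is unique, and $s^\beta\mu_{\kappa,\eta}(|r'|>s)$ has a finite positive limit as $s\to\infty$.
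\end{proposition}

\begin{proof}
If $(d,\wp)=(2,0)$, then $q=-1$ and $\Gamma\le Cs^{-2}$. By \eqref{rad}, $\nu$ grows at least linearly, so no nonzero flux-free function is integrable. In the other cases \eqref{thr} means $\beta>0$, which is necessary by \eqref{tail}.

If $\beta>0$, choose $p\in(1-\xi,p_*)$. Then $\A V_p\to-\infty$ at infinity. As in \cite{CRV10}, Dynkin's formula makes the time averages of $P_t(r,\cdot)$ tight, and their limit points are invariant. Uniqueness follows from the equivalence of the transition probabilities, and the tail follows from \eqref{tail}.
\end{proof}

The threshold \eqref{thr} appears in \cite{CRV10}, with equality allowed, as the condition for the flow obtained at $L=0$ to be strongly compressible. We see that at equality there is no invariant probability measure. From now on we assume \eqref{thr}, which forces $d\le4$.

\section{Limit of vanishing diffusivity and viscosity}
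\label{s:lim}

Now take $s=|r|$ and $y=\log s$. If $a$ is replaced by $D^\eta+2\kappa I$, then $\Gamma$ and $q$ become functions of $s$ alone:
\[
\Gamma^\circ=\frac{D^\eta_\parallel+2\kappa}{s^2},\qquad
q^\circ=\frac{\tr D^\eta+2d\kappa}{D^\eta_\parallel+2\kappa}-2,\qquad D^\eta_\parallel=\hat r\cdot D^\eta\hat r .
\]
By parts 2 and 3 of lemma~\ref{l:cov}, there is a small constant $s_0<\pi L/4$ such that, for $s,\eta\le s_0$,
\begin{equation}\label{err}
\Big|\log\frac{\Gamma}{\Gamma^\circ}\Big|+|q-q^\circ|\le\frac{Cs^2}{s^2(s+\eta)^{\xi-2}+\kappa}.
\end{equation}
For $\kappa=\eta=0$ we have $\Gamma^\circ=\alpha_0s^{\xi-2}$ and $q^\circ=q_0:=b-2+\xi$.

\begin{proposition}\label{p:rho0}
The operator $\A_0$ has exactly one flux-free probability density $\rho_0$, and every flux-free function is a multiple of it. Near the origin $\rho_0\asymp|r|^{b-d}$, and the measure $\mu_0=\rho_0\,dr$ satisfies $\mu_0(B_s)=Ms^b(1+O(s^{2-\xi}))$ for some $M>0$.

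Fix $r_*\in\Omega_*$, and let $\hat\rho$ be the multiple of the density of $\mu_{\kappa,\eta}$ for which $\hat\rho(r_*)=\rho_0(r_*)$. As $(\kappa,\eta)\to(0,0)$ in any manner, $\hat\rho\to\rho_0$ in $C^\infty_{\rm loc}(\Omega_*)$ and in $L^1(\Omega\setminus B_\delta)$ for every $\delta>0$.
\end{proposition}

\begin{proof}
Let $\rho\ne0$ be flux-free for $\A_0$. By \eqref{rad} and \eqref{err}, $\nu(s)$ is a positive multiple of $s^be^{O(s^{2-\xi})}$. On the annulus $1/4<|x|<4$, the matrices $s^{-\xi}S^0(sx)$ converge smoothly to $D^0(x)$ as $s\to0$. Harnack's inequality therefore holds on small dyadic annuli with a fixed constant, and
\begin{equation}\label{two}
\rho(r)\asymp|r|^{b-d}\quad\text{near }0,
\end{equation}
with constants depending on $\rho$. Together with \eqref{tail}, this shows that $\rho$ is integrable.

Let $\rho_1,\rho_2$ be two such functions, and let $t=\limsup_{r\to0}\rho_1/\rho_2$, which is finite. For $t'>t$, the function $w=\rho_1-t'\rho_2$ solves $\A_0^*w=0$ on $\Omega_*$. Its positive part $w^+$ is integrable and vanishes near $0$. By Kato's inequality, $\A_0^*w^+$ is a non-negative measure. We test this measure against a cutoff $\chi(r'/n)$, for which $|\A_0\chi(r'/n)|\le Cn^{\xi-1}$. Letting $n\to\infty$ shows that it is zero. Thus $w^+$ is a non-negative solution that vanishes on an open set, and so $w^+=0$.

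It follows that $t\rho_2-\rho_1$ is non-negative, hence flux-free. Its ratio to $\rho_2$ has lower limit zero at the origin. By \eqref{two} it must vanish identically, which proves uniqueness up to a factor.

Finally, normalize the densities of $\mu_{\kappa,\eta}$ to equal one at $r_*$. Since $a\to S^0$ in $C^\infty_{\rm loc}(\Omega_*)$, the Harnack and Schauder estimates give subsequential limits in that space. Each limit is flux-free for $\A_0$ and equals one at $r_*$. This proves existence and, by uniqueness, convergence. The error term in \eqref{tail} is uniform, so the numbers $C_{\hat\rho}$ stay bounded and the convergence holds in $L^1(\Omega\setminus B_\delta)$.
\end{proof}

Away from the origin, the shape of the stationary state is therefore independent of the Prandtl number. It remains to find the mass that accumulates at the origin. For large $\PR$, diffusion dominates only below the Batchelor length $\ell$. We set
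\[
\ell=\eta\,(\alpha_2\PR/2)^{-1/2},\qquad\epsilon=\eta^{2-\xi}.
\]
Let $\tilde q$ denote the function $q^\circ$ for $\kappa=0$, $\eta=1$. By lemma~\ref{l:cov}, $\tilde q(x)=b_2+O(x^2)$ for $x\le1$ and $\tilde q(x)=q_0+O(x^{-\xi})$ for $x\ge1$. We can thus define
\[
\Lambda=\int_0^1(\tilde q-b_2)\frac{dx}x+\int_1^\infty(\tilde q-q_0)\frac{dx}x,\qquad K=\frac{\alpha_0\,bM}{\alpha_2}\,e^{-\Lambda}.
\]

\begin{lemma}\label{l:prof}
Let $\eta\to0$ and $\PR\to\infty$. There is a radial coordinate, equal to $\log|r|$ outside $\{\ell<|r|<\eta\}$, for which the function $\nu$ associated with $\hat\rho$ satisfies, uniformly in $0<s\le\eta$,
\begin{equation}\label{prof}
\nu(s)=K\eta^b\Big(\frac s\eta\Big)^{b_2}\Big(1+\frac{\ell^2}{s^2}\Big)^{\frac{b_2-d}2}
\exp\Big\{o(1)+O\Big(\frac{s^2}{\eta^2}\Big)+O(\epsilon')\log\frac{\eta}{\max(s,\ell)}\Big\}.
\end{equation}
Here $\epsilon'=\epsilon$ if $\wp\ne d/4$, and $\epsilon'=\epsilon^2$ if $\wp=d/4$.
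\end{lemma}

The proof is in appendix~\ref{a:prof}. The gain from $\epsilon$ to $\epsilon^2$ is needed because, at $\wp=d/4$, the relevant values of $\log(\eta/\ell)$ are at least of order $1/\epsilon$.

We now define
\[
\Theta=\begin{cases}0,&\wp<d/4,\\ \eta^b\log(1+\PR),&\wp=d/4,\\ \eta^b\,\PR^{|b_2|/2},&\wp>d/4,\end{cases}
\qquad
c_*=\begin{cases}K/2,&\wp\le d/4,\\[1mm] \dfrac K2\Big(\dfrac{\alpha_2}2\Big)^{|b_2|/2}\mathrm B\Big(\dfrac d2,\dfrac{|b_2|}2\Big),&\wp>d/4,\end{cases}
\]
where $\mathrm B$ is the beta function. The power-law combination is the one that controls stickiness in the isotropic model at intermediate compressibility \cite{GH04}.

\begin{theorem}\label{t:main}
Assume \eqref{thr}. Let $(\kappa,\eta)\to(0,0)$ with $\kappa>0$, $\eta\ge0$, and $\Theta\to\theta\in[0,\infty]$. Then
\[
\mu_{\kappa,\eta}\longrightarrow\frac{\mu_0+c_*\theta\,\delta_0}{1+c_*\theta},
\]
where the limit is $\delta_0$ if $\theta=\infty$. The convergence holds weakly on $\Omega$, and in total variation outside any neighborhood of the origin. If $\theta=0$, it holds in total variation on $\Omega$. This is the case whenever $\wp<d/4$ or $\PR$ is bounded, and in particular when $\eta=0$.
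\end{theorem}

\begin{proof}
Put $\lambda=\max(\eta,\kappa^{1/\xi})$ and $m=\int_{B_\lambda}\hat\rho\,dr$. For $\lambda\le s<s_0$, lemma~\ref{l:cov} and \eqref{err} give
\[
\Gamma\asymp s^{\xi-2},\qquad q=q_0+O\big((\lambda/s)^\xi+s^{2-\xi}\big).
\]
Since $J(s_0/2)$ converges, \eqref{rad} yields $\nu(s)\le Cs^b$ in this range. Hence $\int_{B_\delta\setminus B_\lambda}\hat\rho\le C\delta^b$. In view of proposition~\ref{p:rho0}, all the assertions follow by normalizing $\hat\rho$ once we show that $m\to c_*\theta$. Passing to subsequences, we may assume that $\PR$ is bounded or tends to infinity.

\emph{Bounded $\PR$.} Here $\theta=0$ and $\kappa\asymp\lambda^\xi$, with constants depending on the bound. For $s\le\lambda$ we have $\Gamma\asymp\kappa s^{-2}$ and $q=d-2+O((s/\lambda)^\xi)$. Therefore $\nu(s)\le C\lambda^b(s/\lambda)^d$, and $m\to0$.

In the remaining cases $\PR\to\infty$, so $\lambda=\eta$ and $m=\int_0^\eta\nu\,ds/s$ with $\nu$ given by \eqref{prof}.

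\emph{The case $\wp<d/4$.} Since $0<b_2\le d$, eventually $\nu(s)\le C\eta^b(s/\eta)^{b_2/2}$. Again $m\to0$.

\emph{The case $\wp>d/4$.} Substitute $s=\ell x$ and use
\[
\int_0^\infty x^{d-1}(1+x^2)^{(b_2-d)/2}dx=\tfrac12\,\mathrm B(d/2,|b_2|/2).
\]
Dominated convergence gives $m=(c_*+o(1))\,\Theta\,\PR^{O(\epsilon)}$. Now $\PR^{|b_2|/2}=\Theta\eta^{-b}$ and $\epsilon\log\eta\to0$. Thus $m=(c_*+o(1))\,\Theta^{1+o(1)}\to c_*\theta$, also when $\theta$ is $0$ or $\infty$.

\emph{The case $\wp=d/4$.} Let $T=\log(\eta/\ell)\sim\frac12\log\PR$. The substitution $s=\eta e^{-t}$ gives
\[
m=K\eta^b\int_0^\infty\big(1+e^{2(t-T)}\big)^{-d/2}\exp\big\{o(1)+O(e^{-2t})+O(\epsilon^2)\min(t,T)\big\}\,dt .
\]
Since $d=4\wp$ and $\wp\le1$,
\[
b=(2-\xi)\,\frac{\wp(2+\xi)}{1+\wp\xi}<2(2-\xi),
\]
so $\epsilon^2\eta^{-b}\to0$. If $\theta<\infty$, then $T=O(\eta^{-b})$ and $\epsilon^2T\to0$. Hence $m\sim K\eta^bT\to K\theta/2$. If $\theta=\infty$, the range $t\le\min(T,\epsilon^{-2})$ gives $m\ge c\eta^b\min(T,\epsilon^{-2})\to\infty$.
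\end{proof}

Every sequence has a subsequence along which $\Theta$ converges in $[0,\infty]$, so the theorem lists all the limit points. For $\wp\ge d/4$ every mixture of $\mu_0$ and $\delta_0$ occurs. A diagonal argument also gives the iterated limits, with the inner limit taken along any subsequence. If $\eta$ vanishes first, the result is $\mu_0$. If $\kappa$ vanishes first, it is $\mu_0$ for $\wp<d/4$ and $\delta_0$ for $\wp\ge d/4$. For $d=2$ these are the predictions of \cite{CRV10}.

The case $d=2$, $\wp=1/2$ provides a check. There $S^\eta=g_\eta I$ for a scalar function $g_\eta$, and the invariant density is proportional to $1/(g_\eta+2\kappa)$. The integral of this function over $B_\eta$ is asymptotic to $(\pi/\alpha_2)\,\eta^{2-\xi}\log\PR$, in agreement with $b=2-\xi$, $\Lambda=0$, and $c_*=K/2$.

\section{Fluid-particle dynamics}
\label{s:dyn}

Fix $P_*<\infty$, and let $\mathcal P$ be the set of $(\kappa,\eta)$ with $\kappa>0$ and $\PR\le P_*$. Constants may now depend on $P_*$. On $\mathcal P$ we have $0\le S^0-S^\eta\le C\kappa I$, and hence
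\begin{equation}\label{ell}
a\asymp(|r|^\xi+\kappa)I\quad\text{on each compact subset of }\Omega .
\end{equation}
Let $h=(3-\xi)/2\in(1,2)$, $w=|r|^2+\kappa^{2/\xi}$, and $F=w^{h/2}$. Then $\nabla^2F\ge h(h-1)w^{h/2-1}I$, so $\A F\ge c\,w^{-(1-\xi)/4}$ on $B_{s_0}$. Apply Dynkin's formula to $F$, cut off outside $B_{s_0}$. It shows that the mean exit time from $B_{s_0}$ is bounded on $\mathcal P$, and that
\begin{equation}\label{occ}
\int_0^tP_u(r,B_\delta)\,du\le C(1+t)\,\delta^{(1-\xi)/2}\qquad(\kappa^{1/\xi}\le\delta\le s_0).
\end{equation}

The next result is related to weak uniqueness for elliptic operators with isolated discontinuities \cite{CEF91}. In our proof the behavior at the origin is fixed by the invariant measure.

\begin{proposition}\label{p:proc}
As $\kappa\to0$ within $\mathcal P$, the process $R$ converges in law, from every initial point, to a Feller diffusion $R^0$ that does not depend on $P_*$. This diffusion solves the martingale problem for $\A_0$ and leaves $\mu_0$ invariant. Its transition probabilities are equivalent to $\mu_0$ for all $t>0$ and all $r$, including $r=0$.
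\end{proposition}

\begin{proof}
By \eqref{lyap} there is a constant $\omega_0>0$ such that $T_tV_{\pm1}\le e^{\omega_0t}V_{\pm1}$. In particular, $T_t$ acts on the space $C_0(\Omega)$ of continuous functions vanishing at infinity. For $\omega>\omega_0$ and $g\in C_c^\infty(\Omega)$, the function $u=G_\omega g=\int_0^\infty e^{-\omega t}T_tg\,dt$ is a classical solution of $\omega u-\A u=g$. Moreover $|u|\le C_{\omega,g}V_{-1}$.

Divide the equation by $|r|^\xi+\kappa$. By \eqref{ell} we obtain a locally uniformly elliptic equation whose right-hand side is bounded by $2\|g\|_\infty|r|^{-\xi}$. This function is in $L^d_{\rm loc}$ because $\xi<1$. The Krylov--Safonov estimate \cite[corollary 9.24]{GT} bounds a local H\"older norm of $u$ in terms of the ellipticity, $\|u\|_\infty$, and that $L^d$ norm. Hence the functions $u$ form a precompact subset of $C_0(\Omega)$.

Any limit point as $\kappa\to0$ is smooth on $\Omega_*$ and satisfies
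\[
\omega u-\A_0u=g\ \text{ on }\Omega_*,\qquad\omega\int u\,d\mu_0=\int g\,d\mu_0 .
\]
The second identity follows from invariance and theorem~\ref{t:main}. Let $v$ be the difference of two limit points, with the sign chosen so that $v(0)\ge0$. A negative minimum of $v$ would lie in $\Omega_*$, which contradicts $\omega v=\A_0v$. Thus $v\ge0$. Since $\int v\,d\mu_0=0$, we get $v=0$.

The resolvents therefore converge strongly on $C_0(\Omega)$. By the resolvent identity, the range of the limit does not depend on $\omega$. It is dense because $\|\omega G_\omega g-g\|_\infty\le C_g/\omega$. The Trotter--Kato theorem \cite[section 3.4]{Pazy} then gives convergence of $T_t$ to a positive contraction semigroup, which is conservative by the bound on $T_tV_1$. Convergence of Feller semigroups implies convergence in law \cite[theorem 4.2.5]{EK}. Continuity of paths, the martingale property, and invariance all pass to the limit. The limit is independent of $P_*$ because $\mathcal P$ contains the points with $\eta=0$.

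On $\Omega_*$ the forward equation of $R^0$ is non-degenerate and has smooth coefficients, so $P_t(r,\cdot)$ has a smooth density there. By \eqref{occ}, $P_u(r,\{0\})=0$ for almost every $u$. Choose such a $u<t$. Then $P_u(r,\cdot)\ll\mu_0$, and the invariance of $\mu_0$ gives $P_t(r,\cdot)\ll\mu_0$. The density is positive by the parabolic Harnack inequality.
\end{proof}

We turn to the approach to equilibrium, and write $\mu_{0,0}=\mu_0$. The coupling below is the usual one for subgeometric convergence \cite{DFG09,Hnotes}, and the lower bound compares tails as in \cite{H09} (see also \cite{BM24}). The estimates \eqref{tail} and \eqref{lyap} are precise enough for the two bounds to match.

\begin{theorem}\label{t:rate}
Assume \eqref{thr} and let $\gamma=\beta/(1-\xi)$. For all $(\kappa,\eta)\in\mathcal P\cup\{(0,0)\}$, all $r\in\Omega$, and all $t\ge1+|r'|$,
\[
c\,t^{-\gamma}\le\|P_t(r,\cdot)-\mu_{\kappa,\eta}\|_{\rm TV}\le C(1+|r'|)\,t^{-\gamma},
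\]
with $c,C$ independent of $\kappa,\eta,r,t$. In particular, $\mu_0$ is the unique invariant probability measure of $R^0$ and is ergodic.
\end{theorem}

\begin{proof}
First let $(\kappa,\eta)\in\mathcal P$, and write $\mu=\mu_{\kappa,\eta}$. Take $U=\{|r'|\le N\}$ with $N$ large, and $U'=U\setminus B_{s_0}$. By the bound on the exit time, there is a constant $t_0>1$ such that from any point of $U$ the process reaches $U'$ by time $t_0-1$ with probability at least $1/2$. In a fixed connected neighborhood of $U'$ the coefficients are uniformly smooth and elliptic. The Dirichlet heat kernel of that neighborhood is thus uniformly bounded below on $U'\times U'$ for times in $[1,t_0]$. The strong Markov property gives
\begin{equation}\label{minor}
P_{t_0}(r,dz)\ge c_N\mathbf 1_{U'}(z)\,dz\qquad(r\in U).
\end{equation}
Since $\mu$ has mass one, its constant $C_\rho$ in \eqref{tail} is bounded above. Hence $\mu(U)\ge1/2$ for large $N$. Invariance and \eqref{minor} then bound $C_\rho$ below, so that
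\begin{equation}\label{utail}
\mu(|z'|>s)\asymp s^{-\beta}\qquad(s\ge s_1).
\end{equation}

\emph{Upper bound.} Choose $p$ with $\max(\beta,1-\xi)<p<p_*$, and put $n=p/(1-\xi)>\max(1,\gamma)$. Run independent copies $R,\tilde R$ from $r,z$, and let $W=V_p(R)+V_p(\tilde R)$. By \eqref{lyap}, if $N$ is large the drift of $W$ is at most $-cW^{1-1/n}$ until the hitting time $\tau$ of $U\times U$. The function $(W^{1/n}+ct/n)^n$ is increasing and concave in $W$, and It\^o's formula shows that it is a supermartingale up to $\tau$. Therefore $\mathbb E\tau^n\le CW(0)$.

By \eqref{minor}, the copies can be made to coincide at time $\tau+t_0$ with probability at least a constant $\varepsilon\in(0,1)$. If they do not, we repeat the procedure. Each attempt starts in $U\times U$, so the conditional mean of $W$ at its end is bounded. The $j$th repetition thus contributes at most $C(1-\varepsilon)^{j/n}$ to the $L^n$ norm of the coupling time. Summing over $j$ and using Markov's inequality, we find
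\[
\|P_t(r,\cdot)-P_t(z,\cdot)\|_{\rm TV}\le C\min\{1,\,(V_p(r)+V_p(z))\,t^{-n}\}.
\]
Integrate against $\mu(dz)$, splitting at $|z'|=t^{1/(1-\xi)}$. By \eqref{utail} and $p>\beta$, the result is at most $CV_p(r)t^{-n}+Ct^{-\gamma}$. Since $p<1$, this is the upper bound.

\emph{Lower bound.} By \eqref{lyap} and $p_*\le1$, we have $\A V_{p_*}\le C$. Hence $T_tV_{p_*}(r)\le Ct$ for $t\ge1+|r'|$, and
\[
\mu(|z'|>s)-P_t(r,\{|z'|>s\})\ge s^{-\beta}\big(c-Ct\,s^{\xi-1}\big).
\]
It suffices to take $s^{1-\xi}$ equal to a large constant multiple of $t$.

For $\kappa=\eta=0$, the upper bound follows from the lower semicontinuity of total variation under weak convergence. The moment bound and \eqref{utail} also pass to the limit, and they give the lower bound.
\end{proof}

For $d\ge3$, the finite-time motion of two distinct particles is insensitive to the Prandtl number altogether. Indeed $q_0>0$ in this case, so \eqref{err} gives $\A_0|r|^{-q_0/2}\le0$ near the origin. A solution of the martingale problem for $\A_0$ started at $r\ne0$ therefore never hits $0$, and it is unique because the coefficients are smooth and non-degenerate on $\Omega_*$. The laws of $R$ are tight, and $a\to S^0$ uniformly. Thus, from any $r\neq0$, $R$ converges to $R^0$ along \emph{every} path $(\kappa,\eta)\to(0,0)$.

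By theorem~\ref{t:main}, the invariant measures may nevertheless collapse. For example, let $d=3$, $\xi=2/3$, and $\wp=1$. This flow is weakly compressible and satisfies \eqref{thr}, and $\Theta=\eta^{23/15}\PR^{1/6}$. If $\Theta\to\infty$, letting $t\to\infty$ before removing the regularizations gives $\delta_0$, whereas the opposite order gives $\mu_0$.

\section{Conclusions}

The stationary separation of two particles on a cylinder is governed by two thresholds. The first, $(d-2)/[\xi(\xi+2)]$, comes from the large scales and decides whether a stationary state exists. The second, $d/4$, comes from the scales below the viscous length and decides whether that state can depend on the Prandtl number. Above the second threshold, a diverging $\PR$ is still not enough for collapse: $\PR$ must reach the order $\eta^{-2b/|b_2|}$. At the threshold, $\log\PR$ must reach the order $\eta^{-b}$.

Mixtures of invariant measures also arise when a fixed smooth degenerate diffusion is perturbed by weak noise \cite{KL26}. In the present problem the unperturbed operator itself becomes singular, and the weights result from the competition between two vanishing lengths.

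Our results concern two particles. We have not studied larger clusters, nor have we identified $R^0$ with the two-point motion given by the Wiener chaos construction of \cite{LJR02}.

\appendix

\section{Covariance of velocity differences}
\label{a:cov}

We prove lemma~\ref{l:cov}. Split the integrands of $S^\eta$ and $D^\eta$ with a smooth, compactly supported radial cutoff $\chi(k)$ equal to one near $0$. Since $\xi<1$, the function $\chi|k|^{2-d-\xi}$ is integrable both on $\R^d$ and on $\{k_d=0\}$. The low-frequency parts are therefore smooth, even, and zero at $r=0$, with derivatives locally bounded uniformly in $\eta$.

The remaining symbol $(1-\chi)A|k|^{-d-\xi}e^{-\eta^2|k|^2}$ has derivatives of order $j$ bounded by $C_j(1+|k|)^{-d-\xi-j}$. Its inverse Fourier transform $H$ is even and H\"older continuous. Integration by parts shows that $H$ is smooth away from $0$ and decays rapidly with all its derivatives, uniformly in $\eta$. By Poisson summation, the high-frequency part of $S^\eta$ is
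\[
\sum_{n\in\mathbb Z}\big[H(2\pi Lne_d)-H(r+2\pi Lne_d)\big].
\]
The term $n=0$ is the high-frequency part of $D^\eta$. This proves part 2 and the regularity in part 1.

For $u\ne0$ and $r\in\Omega_*$, the functions $u\cdot A(k)u$ and $1-\cos k\cdot r$ are non-negative, real-analytic, and not identically zero on the hyperplane $k_d=1/L$. Hence $u\cdot S^\eta(r)u>0$. In the same way $D^\eta$ and $Q$ are positive definite for $r\ne0$.

The integrand of $S^0-S^\eta$ is non-negative and is bounded by the radially decreasing function $C\min(1,\eta^2|k|^2)|k|^{-d-\xi}$. Comparison with an integral bounds the terms $k_d\ne0$ by $C\eta^\xi$, and the term $k_d=0$ is $O(\eta^{1+\xi})$. This completes part 1. The same bound gives $D^1=D^0+O(1)$. The rest of part 3 follows from scaling, Taylor expansion, and positive definiteness.

In \eqref{S}, the terms $k_d\ne0$ are bounded in total by $C\sum_{j\ge1}j^{-1-\xi}$. For $\eta=0$ the term $k_d=0$ is homogeneous of degree $1+\xi$ in $r'$, and we let $Z$ be its axial block. This proves part 4.

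In polar coordinates, $D^0$, $Q$, and $Z$ are positive multiples of
\[
\int_{\mathbb S^{n-1}}|\omega\cdot r|^\zeta\,\big[(1-\wp)I_n+(\wp d-1)\,\omega\otimes\omega\big]\,d\omega,\qquad r\in\R^n,
\]
with $(n,\zeta)=(d,\xi)$, $(d,2)$, and $(d-1,1+\xi)$, respectively. Under the weight $|\omega\cdot\hat r|^\zeta$, the mean of $(\omega\cdot\hat r)^2$ is $(1+\zeta)/(n+\zeta)$. The ratio of the trace to the longitudinal component is therefore
\[
\frac{n(1-\wp)+\wp d-1}{1-\wp+(\wp d-1)(1+\zeta)/(n+\zeta)} .
\]
For $n=d$ this is $(d+\zeta)/(1+\wp\zeta)$, which gives $b+\xi$ and $b_2+2$. In the third case it is
\[
\frac{(d+\xi)(d-2+\wp)}{d-2+\wp[d+(d-1)\xi]}=1+\xi-\beta .
\]
The ratio is at least one, so $\beta\le\xi$. This proves part 5.

\section{Proof of lemma~\ref{l:prof}}
\label{a:prof}

We use the division into diffusive, viscous, and inertial ranges of \cite{GH04}. Fix $\delta<s_0$. By \eqref{rad} and proposition~\ref{p:rho0},
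\begin{equation}\label{start}
\nu(s)=\frac{J(\delta)}{\bar\Gamma(s)}\exp\Big(-\int_s^\delta\bar q\,\frac{du}u\Big),\qquad
J(\delta)=\alpha_0bM\delta^{q_0}e^{O(\delta^{2-\xi})+o(1)} .
\end{equation}

\emph{The isotropic terms.} Note that $2\kappa=\alpha_2\ell^2/\epsilon$. For $u\le\eta$, lemma~\ref{l:cov} gives
\begin{equation}\label{gam}
\Gamma^\circ(u)=\alpha_2\,\epsilon^{-1}(1+\ell^2/u^2)\,e^{O(u^2/\eta^2)} .
\end{equation}
For all $u$ we can write
\begin{equation}\label{dec}
q^\circ(u)=\tilde q(u/\eta)+\big(d-2-\tilde q(u/\eta)\big)\frac{2\kappa}{D_\parallel^\eta(u)+2\kappa}
=\tilde q(u/\eta)+\frac{d-2-b_2}{1+u^2/\ell^2}+\mathcal R(u).
\end{equation}
For $u\le\eta$, \eqref{gam} and $\tilde q(x)=b_2+O(x^2)$ give $\mathcal R=O(\min(u,\ell)^2/\eta^2)$. For $u\ge\eta$ we have $\mathcal R=O(\kappa u^{-\xi}+\ell^2/u^2)$. Hence $\int_0^\delta|\mathcal R|\,du/u=O(\PR^{-1}\log\PR)\to0$. Uniformly in $s\le\eta$, it follows that
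\begin{equation}\label{intq}
\int_s^\delta q^\circ\frac{du}u=b_2\log\frac\eta s+q_0\log\frac\delta\eta+\Lambda
+\frac{d-2-b_2}2\log\Big(1+\frac{\ell^2}{s^2}\Big)+O\Big(\frac{s^2}{\eta^2}\Big)+o(1).
\end{equation}

\emph{The anisotropic error.} Take $y=\log|r|$. By \eqref{err}, $\bar q-q^\circ$ is $O(u^{2-\xi})$ for $u\ge\eta$, $O(\epsilon)$ for $\ell\le u\le\eta$, and $O(\epsilon u^2/\ell^2)$ for $u\le\ell$. For $s\le\eta$ we thus have, with $\epsilon'=\epsilon$,
\begin{equation}\label{aniso}
\frac{\bar\Gamma(s)}{\Gamma^\circ(s)}=1+O(\epsilon),\qquad
\int_s^\delta|\bar q-q^\circ|\frac{du}u\le C\delta^{2-\xi}+o(1)+C\epsilon'\log\frac\eta{\max(s,\ell)} .
\end{equation}
Insert \eqref{gam}, \eqref{intq}, and \eqref{aniso} into \eqref{start}, and use $q_0+2-\xi=b$. We obtain \eqref{prof} up to a factor $e^{O(\delta^{2-\xi})}$. Since $\delta$ is arbitrary, this factor is absorbed in $o(1)$.

\emph{The case $\wp=d/4$.} It remains to find a coordinate for which \eqref{aniso} holds with $\epsilon'=\epsilon^2$. We add to $\log|r|$ a corrector on the sphere, a device familiar from the theory of Lyapunov exponents \cite{BS88}.

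Let $Q'$ be the quadratic Taylor polynomial of $E^\eta$. Then $f=Q':\nabla^2\log|r|$ is a polynomial in $\hat r$ of degree at most four, with coefficients bounded uniformly in $\eta$. Since $\eta>0$, the matrix $Q'$ is an absolutely convergent signed superposition of the matrices $(k\cdot r)^2A(k)$. For each $k$, the mean over $\hat r\in\mathbb S^{d-1}$ of $(\hat k\cdot\hat r)^2[\tr A(k)-2\hat r\cdot A(k)\hat r]$ is
\[
\frac{d-3+2\wp}d-\frac{6(\wp d-1)}{d(d+2)}=\frac{(d-1)(d-4\wp)}{d(d+2)}=0 .
\]
Thus $f$ has mean zero. On functions of $\hat r$, the operator $Q:\nabla^2$ is a positive multiple of the spherical Laplacian. Hence there is a function $\phi(\hat r)$, bounded in $C^2$ uniformly in $\eta$, with $Q:\nabla^2\phi=-f$.

Choose a smooth $\psi$ supported in $(\ell,\eta)$, equal to one on $[2\ell,\eta/2]$, and such that $|\psi^{(j)}(u)|\le Cu^{-j}$ for $j\le2$. For small $\epsilon$,
\[
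y=\log|r|+\epsilon\,\psi(|r|)\,\phi(\hat r)
\]
is a radial coordinate. Nothing has changed outside the shell $\ell<|r|<\eta$. Inside it, $|r|=u(1+O(\epsilon))$ on the level set $y=\log u$. The functions $q^\circ$ and $\log\Gamma^\circ$ are uniformly Lipschitz in $\log u$ for $u\le\eta$, because $D^1_\parallel(x)/x^2$ and $\tr D^1(x)/x^2$ are smooth and positive on $[0,1]$. So we still have $\bar\Gamma/\Gamma^\circ=1+O(\epsilon)$ and $\bar q-q^\circ=O(\epsilon)$ in the shell.

In the shell we also have $\epsilon\Gamma\asymp1$ and
\[
\epsilon a=Q+\epsilon Q'+O(|r|^4/\eta^2+\ell^2).
\]
Where $\psi=1$, consider $(Q+\epsilon Q'):\nabla^2y$. Its term of order one vanishes because $b_2=0$, and its term of order $\epsilon$ vanishes by the choice of $\phi$. Therefore $\bar q=O(\epsilon^2+u^2/\eta^2+\ell^2/u^2)$. This bound is trivial near the two ends of the shell, where $\psi\ne1$, and by \eqref{dec} it holds for $q^\circ$ as well. Combining the two estimates,
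\[
|\bar q-q^\circ|\le C\epsilon^2+C\min\{\epsilon,\ u^2/\eta^2+\ell^2/u^2\}\qquad(\ell\le u\le\eta).
\]
The integral of the last term against $du/u$ is $O(\epsilon\log(1/\epsilon))=o(1)$. This gives \eqref{aniso} with $\epsilon'=\epsilon^2$ and completes the proof.

\end{document}
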